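\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ty}[1]{\textsf{#1}}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\ted}{ted}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Ch}{Ch}

\title{Embedding the Agreement Distance between Trees\\ into $\ell_1$ with Optimal Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The agreement distance between two trees on the same $n$ labeled leaves is the
least number of leaves whose deletion makes the trees equal. We prove that the
optimal distortion of an embedding of this metric into $\ell_1$ is
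$\Theta(\log n)$. The trees may be rooted or unrooted and may have arbitrary
degrees, and a randomized form of the embedding takes expected time $O(n\log n)$.
We also embed the edit distance of unordered trees with distinct node labels into
$\ell_1$ with distortion $O(\log n)$. Both metrics contain the Ulam metric on
permutations. To our knowledge, that was the only case in which polylogarithmic
distortion was known.
\end{abstract}

\section{Introduction}

A \emph{maximum agreement subtree} of two leaf-labeled trees is a largest set of
leaves on which they induce the same tree~\cite{FG85}. The number of leaves outside
it is the \emph{agreement distance}~\cite{GKKM94}, also called the leaf-removal
distance. It is a standard way to compare evolutionary trees and hierarchical
clusterings, because it counts the objects that one of the trees has misplaced. For
binary trees it is also the number of moves needed to turn one tree into the other,
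where a move detaches a leaf and reattaches it elsewhere~\cite{CJLSW17}. It thus
plays for trees the role that the Ulam distance plays for permutations.

The distance between one pair of trees can be computed in polynomial
time~\cite{SW93}, and in $O(n\log n)$ time for rooted binary trees~\cite{CFHPT00}.
These algorithms need both trees at once. To index a large collection, or to compare
trees held by different parties, one would rather map each tree separately to a
vector and then use the tools available for $\ell_1$. The most common vector, which
lists the clusters of the tree and gives the Robinson--Foulds distance, fails in
both directions. Moving one leaf can change $\Omega(n)$ clusters, and changing one
cluster can create agreement distance $\Omega(n)$. We therefore ask how well the
agreement distance can be approximated by an $\ell_1$ distance.

\paragraph{Prior results on embeddings.}
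A permutation can be written as a caterpillar, that is, a path with one leaf
hanging from each node. Agreement distance then becomes Ulam distance, up to a
constant factor. For the Ulam metric, Charikar and Krauthgamer~\cite{CK06} gave an
embedding into $\ell_1$ with distortion $O(\log n)$. Andoni and
Krauthgamer~\cite{AK10} proved a lower bound of $\Omega(\log n/\log\log n)$. For
trees of general shape we know of no embedding with polylogarithmic distortion, and
of no lower bound beyond the one inherited from permutations.

A second extension of the Ulam metric arises when all nodes carry distinct labels
and any node may be deleted, inserted or relabeled. This is the \emph{tree edit
distance}~\cite{Tai79,ZSS92}. For \emph{ordered} trees, Garofalakis and
Kumar~\cite{GK05} obtained polylogarithmic distortion for a variant in which moving
a whole subtree costs one operation. Their embedding uses both the order of
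siblings and the extra operation, and we have neither.

\paragraph{Our results.} We determine the distortion of the agreement distance up
to a constant factor.

\begin{theorem}\label{thm:main}
The least distortion with which the agreement distance on trees with leaf set $[n]$
embeds into $\ell_1$ is $\Theta(\log n)$. This holds for rooted and for unrooted
trees, and both for binary trees and for trees of arbitrary degrees.
\end{theorem}

The lower bound holds even for embeddings into squared Euclidean space. For the
second metric we prove the same upper bound.

\begin{theorem}\label{thm:ted}
The edit distance on unordered rooted forests whose nodes carry distinct labels
from $[n]$ embeds into $\ell_1$ with distortion $O(\log n)$.
\end{theorem}

We prove no new lower bound for this second metric. The bound of~\cite{AK10},
applied to paths, shows that Theorem~\ref{thm:ted} is optimal up to a factor
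$O(\log\log n)$.

The embedding behind Theorem~\ref{thm:main} is efficient, and we give two
applications. The first is a sketch of $O(\log n)$ bits, computed in near-linear
time, that approximates the agreement distance within a factor $O(\log n)$. The
second is a nearest neighbor data structure with the same approximation, whose
query time is an arbitrarily small power of the number of stored trees.

\subsection{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$ and assume $n\ge3$. The symmetric difference of two
sets is $A\sd B$.

\paragraph{Trees.} A \emph{rooted tree on $X$} has its leaves labeled bijectively
by $X$. Its internal nodes are unlabeled and have at least two children, which are
not ordered. In an \emph{unrooted tree on $X$}, internal nodes have degree at least
three. A tree is \emph{binary} if these bounds are all equalities. In a rooted
tree, $L(v)$ is the set of leaves under the node $v$, and $\lca$ denotes the lowest
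common ancestor. Every node is its own ancestor.

\paragraph{Agreement distance.} For $Y\subseteq X$, the restriction $T|Y$ is the
minimal subtree connecting $Y$, with the internal nodes that violate the degree
bound suppressed. We write $T-y$ for $T|(X\setminus\{y\})$. For trees $T,T'$ on
$X$, let
\[
d(T,T')=|X|-\max\{|Y| : T|Y=T'|Y\}.
\]

\paragraph{Embeddings.} A map $\phi$ from a metric space $(M,d)$ into $\ell_1$ has
\emph{distortion} at most $\gamma$ if, after rescaling,
$d(x,y)\le\|\phi(x)-\phi(y)\|_1\le\gamma\,d(x,y)$ for all $x,y\in M$. Embeddings
into \emph{squared Euclidean space} are defined in the same way, with
$\|\phi(x)-\phi(y)\|_2^2$ in the middle. Every finite subset of $\ell_1$ embeds
into squared Euclidean space with distortion $1$.

Suppose that each $x\in M$ is assigned a finite set $A_\omega(x)$, where $\omega$
is drawn from a finite probability space. Then
$\E_\omega|A_\omega(x)\sd A_\omega(y)|$ is an $\ell_1$ distance: concatenate the
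indicator vectors of the sets, each scaled by the probability of its $\omega$. Both
of our embeddings are built from distances of this form.

\subsection{Techniques}

For the upper bound in Theorem~\ref{thm:main}, we insert the leaves in a random
order, the same for all trees. The leaves inserted so far span a skeleton, and the
other leaves fall into \emph{cells} according to where they attach to it. Each new
leaf splits its own cell, as a pivot does in quicksort. The encoding records, for
every other leaf of that cell, the name of the pivot and one of four outcomes.

An outcome says, for instance, that the leaf attaches below the pivot. It does not
name the part of the skeleton that lies below. This omission keeps the influence of
a single leaf small. Nevertheless, we show that the records of any set of leaves
determine the tree on that set, even if their pivots lie outside it. So the encoding
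never contracts a distance. To bound the expansion, we show that the size of the
cell of a fixed leaf has an exponential tail, whatever the shape of the tree.

Random pivots were used for rankings and clusterings by Ailon, Charikar and
Newman~\cite{ACN08}, and for learning a tree from triplet queries by
Emamjomeh-Zadeh and Kempe~\cite{EK18}. Bounding the moments of cell sizes is the
method of Clarkson and Shor~\cite{CS89} for randomized incremental constructions.

Our lower bound follows the Fourier-analytic approach of~\cite{KN06,KR09,AK10}. As
in~\cite{AK10}, we compare resampling a random label with rearranging blocks at a
random scale. We place the labels on a complete binary tree. A rearrangement then
acts on most Fourier characters exactly as an automorphism of the tree does, and
these characters contribute nothing. This exact symmetry is why no $\log\log n$
factor is lost.

For Theorem~\ref{thm:ted}, deleting one node can change the position of many
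others, so we use a different encoding. We sample the nodes at each of $\log n$
rates and record the set of children of each sampled node as a single item.

\subsection{Recent Work}

Several recent papers encode a phylogenetic tree as an integer vector, using an
order on the leaves~\cite{Phylo2Vec,CCZ24,RZM25}. The resulting distances have been
compared with the subtree prune-and-regraft distance and related
measures~\cite{RZM25,LSSW25}. Our encoding also depends on a leaf order, but it
stores $O(\log n)$ items per leaf in expectation.

Distinct labels are necessary in Theorem~\ref{thm:ted}. With repeated labels, paths
already give the edit distance on binary strings. That metric was recently shown to
require distortion $2^{\Omega(\sqrt{\log n\log\log n})}$ in $\ell_1$~\cite{OAI26}.

\section{Short Overview of the Charikar--Krauthgamer Embedding}\label{sec:CK}

We recall the case of permutations, which explains the form of our encoding. The
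Ulam distance between permutations $P,Q$ of $[n]$ is $n$ minus the length of their
longest common subsequence. Let $P^{-1}(a)$ be the position of the symbol $a$ in
$P$.

\begin{fact}[\cite{CK06}]
The map that has a coordinate $1/(P^{-1}(b)-P^{-1}(a))$ for each pair of symbols
$a<b$ embeds the Ulam metric into $\ell_1$ with distortion $O(\log n)$.
\end{fact}

An unordered tree has no positions, and any two trees agree on every pair of leaves.
So the formula has no direct analogue. Its weights, however, have an algorithmic
meaning. Sort the symbols into the order $P$ by quicksort, always taking as pivot
the first available symbol of a random order $\pi$. Two symbols at distance $h$ are
compared with probability $2/(h+1)$. This is within a factor two of the absolute
value of their coordinate.

We can therefore encode $P$ by the list of comparisons and their outcomes. Call a
symbol \emph{unaffected} if it meets the same pivots, with the same outcomes, under
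$P$ and under $Q$. Two unaffected symbols are separated by the same pivot in both
runs, so they have the same order in $P$ and $Q$. Hence the Ulam distance is at
most the number of differences between the two lists. This is the argument that we
extend to trees.

\section{Proof of the Main Theorem}

Theorem~\ref{thm:main} follows from two statements. The first gives the embedding
in the randomized form that the applications use.

\begin{theorem}\label{thm:enc}
There is a random map $\Enc$ from trees on $[n]$ to subsets of a universe of size
$4n^2$, drawn from a finite probability space, such that for all trees $T,T'$:
\begin{itemize}
\item $|\Enc(T)\sd\Enc(T')|\ge d(T,T')$ for every outcome of the random choices;
\item $\E|\Enc(T)\sd\Enc(T')|\le O(\log n)\cdot d(T,T')$.
\end{itemize}
The set $\Enc(T)$ can be computed in expected time $O(n\log n)$. Such a map exists
both for rooted and for unrooted trees of arbitrary degrees.
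\end{theorem}

\begin{theorem}\label{thm:lb}
Every embedding of the agreement distance on binary trees on $[n]$, rooted or
unrooted, into squared Euclidean space has distortion at least
$(\lfloor\log_4 n\rfloor-2)/32$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quantity $\E|\Enc(T)\sd\Enc(T')|$ is an $\ell_1$ distance, so
Theorem~\ref{thm:enc} gives the upper bound. An embedding into $\ell_1$ yields one
into squared Euclidean space with the same distortion, and binary trees form a
subspace of all trees. So Theorem~\ref{thm:lb} gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:enc}}

We work with rooted trees on a set $X$ of at most $n$ leaves. We define the
encoding in Section~\ref{sec:cells}, show that it never contracts in
Section~\ref{sec:contract}, and bound the effect of deleting a leaf in
Section~\ref{sec:delete}. Unrooted trees are treated in Section~\ref{sec:final}.

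\subsubsection{Cells and the encoding}\label{sec:cells}

Fix a tree $T$ and a nonempty set $S\subseteq X$. A node is \emph{branching} if at
least two of its children have a descendant in $S$. The \emph{anchor} of a leaf
$a\notin S$ is its lowest ancestor with a descendant in $S$. The \emph{cells} of
$T$ with respect to $S$ are the nonempty sets of the following two kinds.
\begin{itemize}
\item A \emph{free cell} is a set $L(c)$ disjoint from $S$, where $c$ is a child of
a branching node.
\item A \emph{path cell} is a set $L(t)\setminus L(u)$. Its \emph{bottom} $u$ is a
branching node or a leaf in $S$. Its \emph{top} $t$ is the highest ancestor of $u$
with $L(t)\cap S=L(u)\cap S$.
\end{itemize}
A leaf with a branching anchor lies in exactly one cell, which is free. Any other
leaf outside $S$ also lies in exactly one cell, namely the path cell whose path from
top to bottom contains its anchor. So the cells partition $X\setminus S$. For
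$S=\emptyset$ we declare $X$ to be the only cell, and we call it free.

\begin{lemma}\label{lem:split}
Let $C$ be a cell with respect to $S$, and let $z\in C$. When $z$ is added to $S$,
every other cell keeps its elements, its kind, and its top and bottom. The set
$C\setminus\{z\}$ is divided as follows, where empty parts are ignored.

If $C$ is free, then $C\setminus\{z\}$ is a path cell with bottom $z$. Its elements
are said to have type \ty{with}.

If $C$ is a path cell with bottom $u$ and top $t$, let $x$ be the anchor of $z$,
and let $c_u$ and $c_z$ be the children of $x$ above $u$ and $z$. The parts and
their types are:
\begin{itemize}
\item \ty{below}: the path cell $L(c_u)\setminus L(u)$, with bottom $u$;
\item \ty{with}: the path cell $L(c_z)\setminus\{z\}$, with bottom $z$;
\item \ty{above}: the path cell $L(t)\setminus L(x)$, with bottom $x$;
\item \ty{beside}: one free cell $L(c)$ for each other child $c$ of $x$.
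\end{itemize}
\end{lemma}

\begin{proof}
Branching nodes remain branching. The only node that can become branching is the
anchor of $z$, and it does so exactly when $C$ is a path cell. A free cell that
does not contain $z$ is thus unchanged. For another path cell
$L(t')\setminus L(u')$, either $z\in L(u')$ or $z\notin L(t')$. In both cases $t'$
is still the highest ancestor of $u'$ with the same descendants in $S$. The
description of the parts of $C$ follows from the definition of cells.
\end{proof}

Let $\pi$ be a linear order on $X$, and let $S_z$ be the set of leaves before $z$.
Define
\[
\Enc_\pi(T)=\bigl\{(a,z,\tau) : a\ne z \text{ lies in the cell of $z$ with respect
to $S_z$, and has type $\tau$}\bigr\},
\]
where the type is the one that Lemma~\ref{lem:split} assigns when $z$ is added to
$S_z$. We call $z$ the \emph{pivot} of the triple. The triples with first entry $a$
form the \emph{record} of $a$.

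\subsubsection{The encoding never contracts}\label{sec:contract}

\begin{lemma}\label{lem:contract}
Let $T,T'$ be rooted trees on $X$, and let $\pi$ be any order. Let $G$ be the set
of leaves that have the same record in $\Enc_\pi(T)$ and $\Enc_\pi(T')$. Then
$T|G=T'|G$. Consequently $d(T,T')\le|\Enc_\pi(T)\sd\Enc_\pi(T')|$.
\end{lemma}

\begin{proof}
For a cell $C$ of $T$ and a set $H\subseteq C$, define a tree $T_C[H]$ as follows.
If $C$ is free, it is $T|H$. If $C$ is a path cell with bottom $u$, replace the
subtree at $u$ by a special leaf $*$ and restrict to $H\cup\{*\}$.

We prove the following claim by downward induction on the length of a prefix $S$ of
$\pi$. \emph{If $C$ and $C'$ are cells of the same kind in $T$ and $T'$ with respect
to $S$, and $H\subseteq G\cap C\cap C'$, then $T_C[H]=T'_{C'}[H]$.} The case
$S=\emptyset$ and $H=G$ gives $T|G=T'|G$.

We may assume that $H\ne\emptyset$. Let $z$ be the first leaf after $S$. If
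$z\in H$, then $z$ lies in both $C$ and $C'$. Otherwise take any $a\in H$. Its
record contains the pivot $z$ exactly when $z\in C$, and also exactly when
$z\in C'$. So $z$ lies in both cells or in neither. If it lies in neither, both
cells survive its addition and the induction hypothesis applies.

Suppose that $z$ lies in both. It suffices to prove
$T_C[H\cup\{z\}]=T'_{C'}[H\cup\{z\}]$, since we can then delete $z$ if $z\notin H$.
Let $H_0=H\setminus\{z\}$. Every leaf of $H_0$ receives the same type in both trees.

If the cells are free, the two trees are obtained from
$T_{C\setminus\{z\}}[H_0]$ and $T'_{C'\setminus\{z\}}[H_0]$ by renaming $*$ to $z$.
These are equal by induction. Here and below, the tree of an empty set in a path
cell is the single leaf $*$.

Now let the cells be path cells. We first check that the leaves of $H_0$ of type
\ty{beside} are grouped into free cells in the same way in $T$ and $T'$. Let $a$ be
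such a leaf, and let $f$ be the $\pi$-first leaf of its new free cell. That cell is
unchanged until $f$ is added. Hence $f$ is the first pivot after $z$ in the record
of $a$, or $f=a$ if there is no such pivot. So $f$ is the same in both trees. Two
leaves share a free cell exactly when they have the same $f$.

Thus $H_0$ has the same partition into new cells in both trees, and by induction
each part induces the same tree. These trees determine $T_C[H\cup\{z\}]$ as
follows. Create a node $x$. Its child subtrees are the tree of the \ty{below} part,
the tree of the \ty{with} part with $*$ renamed to $z$, and the trees of the
nonempty \ty{beside} parts. Substitute the result for $*$ in the tree of the
\ty{above} part. The same construction gives $T'_{C'}[H\cup\{z\}]$, which proves
the claim.

Finally, every leaf outside $G$ is the first entry of a triple in
$\Enc_\pi(T)\sd\Enc_\pi(T')$.
\end{proof}

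\subsubsection{The effect of deleting a leaf}\label{sec:delete}

We first bound the size of the cell of a fixed leaf.

\begin{lemma}\label{lem:tail}
Fix $y\in X$ and $p\in(0,1)$. Let $S$ contain each leaf other than $y$
independently with probability $p$. Let $C$ be the cell of $y$ with respect to $S$,
and let $K_p=|C|-1$. Then $\Pr[K_p\ge m]\le4(1-p)^{\lceil m/4\rceil}$ for every
integer $m\ge1$. Moreover,
\[
\E K_p\le(1-p)\min\{n,\,16/p\},\qquad \E K_p^2\le(1-p)\min\{n^2,\,128/p^2\}.
\]
\end{lemma}

\begin{proof}
We may assume $m<|X|$. Let $k=\lceil m/4\rceil$. Let $x$ be the lowest ancestor of
$y$ with $|L(x)\setminus\{y\}|\ge k$, and let $c$ be its child above $y$. Fix a
left-to-right drawing of $T$. We define at most four sets, which do not depend on
$S$:
\begin{itemize}
\item $A_1=L(x)\setminus\{y\}$;
\item $A_2$ and $A_3$ are the leftmost $k$ and the rightmost $k$ leaves of $A_1$;
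\item $A_4=L(x')\setminus L(x)$, where $x'$ is the lowest ancestor of $x$ for which
this set has at least $k$ leaves, if there is such an ancestor.
\end{itemize}
Each of them is disjoint from $S$ with probability at most $(1-p)^k$. We show that
$K_p\ge m$ forces one of them to be disjoint from $S$.

Suppose that $K_p\ge m$ and that $A_1$ meets $S$. Then the anchor of $y$ is $x$ or
a descendant of $x$. Since $|L(c)\setminus\{y\}|<k\le m$, the cell $C$ is not
contained in $L(c)$. It is therefore a path cell $L(t)\setminus L(u)$ in which $t$
is an ancestor of $x$ and $u$ is a proper descendant of $x$. If
$|L(t)\setminus L(x)|\ge k$, then $A_4\subseteq C$. Otherwise
\[
|A_1\setminus L(u)|\ge m-(k-1)\ge 2k-1 .
\]
The set $L(u)$ is an interval of $A_1$ in the left-to-right order. So at least $k$
leaves of $A_1$ lie on one side of it, and $A_2\subseteq C$ or $A_3\subseteq C$. As
$C$ is disjoint from $S$, the tail bound follows.

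Summing the tail bound gives $\E K_p\le16\sum_{k\ge1}(1-p)^k$ and
$\E K_p^2\le128\sum_{k\ge1}k(1-p)^k$. The remaining two bounds hold because $K_p$
is at most the number of leaves other than $y$ outside $S$. That number is at most
$n$ and has mean at most $n(1-p)$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $|X|\ge2$ and $y\in X$. Let $\pi$ be a uniformly random order, and use the
induced order for $T-y$. Then $\E|\Enc_\pi(T)\sd\Enc_\pi(T-y)|=O(\log n)$.
\end{lemma}

\begin{proof}
We start with an observation. Whether two leaves $a,z\notin S$ share a cell, and
the type of $a$ when $z$ is added, depend only on $T|(S\cup\{a,z\})$. For
$S=\emptyset$ this is trivial. Otherwise, anchors and branching nodes are lowest
common ancestors of leaves in $S\cup\{a,z\}$. Both questions are decided by the
ancestor relations among these nodes, the leaves of $S$, and $\lca(a,z)$, and
restriction preserves these relations. Hence, for $y\notin S$, the cells of $T-y$
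are the cells of $T$ with $y$ removed, and the types are the same.

Generate $\pi$ by giving the leaves independent uniform times in $[0,1]$. We count
the differing triples according to their pivot. The expected number with pivot $y$
is $\int_0^1\E K_p\,dp$.

Now fix a pivot $z\ne y$ and condition on its time being $p$. Let $S$ be the set of
leaves other than $y$ that come before $z$. Let $C$ be the cell of $y$ in $T$ with
respect to $S$, and let $K=|C|-1$. There are three cases.
\begin{itemize}
\item If $z\notin C$, the triples with pivot $z$ are the same in both encodings.
This follows from the observation, together with Lemma~\ref{lem:split} when $y$
comes before $z$.
\item If $z\in C$ and $y$ comes after $z$, the only difference is the triple with
first entry $y$.
\item If $z\in C$ and $y$ comes before $z$, then in both encodings all triples with
pivot $z$ have their first entry in $C\setminus\{y\}$. So at most $2K$ triples
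differ.
\end{itemize}
The leaf $y$ comes before $z$ with probability $p$, independently of $S$. The
expected number of differences is therefore at most
$\E[\mathbf 1_{z\in C}(1+2pK)]$.

The set $S$ is distributed as the random set of Lemma~\ref{lem:tail}, conditioned
on not containing $z$. That condition has probability $1-p$ and is implied by
$z\in C$. Summing over $z$ and integrating over $p$, we get
\begin{align*}
\E|\Enc_\pi(T)\sd\Enc_\pi(T-y)|
&\le\int_0^1\Bigl(\E K_p+\frac{\E K_p+2p\,\E K_p^2}{1-p}\Bigr)\,dp\\
&\le\int_0^1\bigl(2\min\{n,16/p\}+2\min\{pn^2,128/p\}\bigr)\,dp=O(\log n).
\qedhere
\end{align*}
\end{proof}

\subsubsection{Completing the proof of Theorem~\ref{thm:enc}}\label{sec:final}

For rooted trees let $\Enc=\Enc_\pi$ with $\pi$ uniformly random.
Lemma~\ref{lem:contract} gives the first property. If $d(T,T')=k$, then each of $T$
and $T'$ reaches a common tree by $k$ leaf deletions. Applying
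Lemma~\ref{lem:delete} $2k$ times gives the second property.

We turn to the running time. Every triple in the record of $y$ is counted in
Lemma~\ref{lem:delete}, so $\E|\Enc(T)|=O(n\log n)$. Preprocess $T$ in linear time
for constant-time $\lca$ queries~\cite{HT84}. Store each cell as a list in
left-to-right order, together with its bottom if it is a path cell. To process a
cell, scan it for its $\pi$-first leaf $z$, split it as in Lemma~\ref{lem:split},
and recurse on the parts. In a path cell we have $x=\lca(z,u)$, and the type of $a$
is found by comparing $\lca(a,u)$ and $\lca(a,z)$ with $x$. Two consecutive
\ty{beside} leaves share a free cell exactly when their lowest common ancestor is
not $x$. So a cell $C$ takes time $O(|C|)$, and the total time is
$O(n+|\Enc(T)|)$.

For an unrooted tree $T$ and a leaf $r$, let $T^r$ be the rooted tree obtained by
rooting $T$ at the neighbor of $r$ and deleting $r$. For $r\notin Y$, the trees $T$
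and $T'$ agree on $Y\cup\{r\}$ exactly when $T^r$ and $T'^r$ agree on $Y$. Hence
$d(T^r,T'^r)\ge d(T,T')$ for every $r$, with equality when $r$ belongs to a fixed
maximum agreement set. A uniformly random $r$ misses that set with probability
$d(T,T')/n$, and the distance never exceeds $n$. Therefore
\[
\E_r\, d(T^r,T'^r)\le2\,d(T,T').
\]
The map $T\mapsto\Enc_\pi(T^r)$, with $r$ and $\pi$ uniformly random, has all the
required properties. \qed

\subsection{Proof of Theorem~\ref{thm:lb}}

Let $h=\lfloor\log_4n\rfloor$ and $N=2^h$. We may assume $h\ge3$. Let $B$ be the
complete binary tree of height $h$, whose $N$ leaves we call \emph{positions}.
Identify $[n]$ with $\Z_n$. A \emph{labeling} is a vector $x\in\Z_n^N$ indexed by
positions, and permutations of the positions act on labelings.

For $2\le j\le h-1$ we define an involution $\sigma_j$ of the positions. Every node
of height $j$ has four grandchildren $00,01,10,11$, where the first bit names the
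child. The map $\sigma_j$ exchanges the subtrees at $01$ and $10$ under every such
node. We first prove an inequality for functions of labelings, and then turn
labelings into trees.

\begin{lemma}\label{lem:poincare}
Let $f$ map $\Z_n^N$ into a Euclidean space, and suppose that $f$ is invariant
under the automorphisms of $B$. Let $x$ be uniformly random, and let $x^{(i)}$ be
$x$ with the label at position $i$ resampled. Then
\[
\sum_{j=2}^{h-1}\E\|f(x)-f(\sigma_jx)\|_2^2
\le4\sum_{i=1}^N\E\|f(x)-f(x^{(i)})\|_2^2 .
\]
\end{lemma}

\begin{proof}
Expand $f$ in the characters of $\Z_n^N$, with vector coefficients $\hat f(\alpha)$
for $\alpha\in\Z_n^N$. Let $|\alpha|$ be the size of the support of $\alpha$. By
Parseval's identity,
\[
\sum_i\E\|f(x)-f(x^{(i)})\|_2^2=2\sum_\alpha|\alpha|\,\|\hat f(\alpha)\|_2^2,
\qquad
\E\|f(x)-f(\sigma_jx)\|_2^2=\sum_\alpha\|\hat f(\alpha)-\hat f(\sigma_j\alpha)\|_2^2 .
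\]

Say that $\alpha$ \emph{splits at $j$} if its support meets two different
grandchild subtrees of one node of height $j$. Suppose that $\alpha$ does not split
at $j$. Under each node of height $j$, at most one grandchild subtree meets the
support. An automorphism of the subtree at that node can carry this grandchild
subtree to any of the four places while preserving its left-to-right order. Hence
$\sigma_j\alpha=\tau\alpha$ for some automorphism $\tau$ of $B$, and invariance
gives $\hat f(\sigma_j\alpha)=\hat f(\alpha)$. The set of $\alpha$ that split at
$j$ is preserved by $\sigma_j$. Therefore
\[
\E\|f(x)-f(\sigma_jx)\|_2^2\le4\sum_{\alpha\text{ splits at }j}\|\hat f(\alpha)\|_2^2 .
\]

If $\alpha$ splits at $j$, then two positions of its support have their lowest
common ancestor at height $j$ or $j-1$. The pairs in a set of $s\ge1$ positions
have only $s-1$ distinct lowest common ancestors. So $\alpha$ splits at no more
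than $2|\alpha|$ values of $j$. Summing over $j$ proves the lemma.
\end{proof}

Fix any rooted binary tree $R$ on $[n]$. For a labeling $x$, let $U(x)$ be the set
of labels that occur exactly once in $x$. Form two trees: the labeled tree $B$
restricted to the positions that carry labels in $U(x)$, and $R$ restricted to
$[n]\setminus U(x)$. Let $T(x)$ be obtained by joining them under a new root. If
the first tree is empty, let $T(x)$ be the second. In the unrooted case we also
suppress the root. Then $T(x)$ is a binary tree on $[n]$, and it does not change
when an automorphism of $B$ is applied to $x$.

\begin{lemma}\label{lem:distances}
If $x$ and $x'$ differ in one position, then $d(T(x),T(x'))\le2$. If all labels in
$x$ are distinct and $2\le j\le h-1$, then $d(T(x),T(\sigma_jx))\ge N/2$.
\end{lemma}

\begin{proof}
If a label $a$ is replaced by $b$ at one position, every other label keeps its set
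of occurrences. So the two trees agree after $a$ and $b$ are deleted.

For the second statement it suffices to treat unrooted trees, because rooted
agreement implies unrooted agreement. Let $Y$ be a set of labels occurring in $x$
on which the two trees agree. We must show $|Y|\le N/2$. If $Y$ lies under a single
node of height $j$, then $|Y|\le2^j\le N/2$.

Otherwise, for each node $v$ of height $j$ there is a label $o\in Y$ that is not
under $v$. Suppose that $Y$ contains three labels lying under three different
grandchildren of $v$. In $T(x)$, the two whose grandchildren share the first bit
are separated by an edge from the third label and $o$. In $T(\sigma_jx)$ the same
holds for the two whose grandchildren share the second bit. These are different
pairs, so the trees disagree on these four labels. Hence $Y$ meets at most two of
the four grandchild subtrees of every such $v$, and $|Y|\le N/2$.
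\end{proof}

Now suppose that $d(T,T')\le\|\phi(T)-\phi(T')\|_2^2\le\gamma\,d(T,T')$ for all
binary trees $T,T'$. Apply Lemma~\ref{lem:poincare} to $f(x)=\phi(T(x))$. Since
$n\ge N^2$, a random labeling has distinct labels with probability at least $1/2$.
By Lemma~\ref{lem:distances},
\[
(h-2)\cdot\frac12\cdot\frac N2\le4\cdot N\cdot2\gamma ,
\]
which gives $\gamma\ge(h-2)/32$. \qed

\section{Edit Distance of Unordered Trees}

We now prove Theorem~\ref{thm:ted}. In this section a \emph{forest} is an unordered
rooted forest whose node set is a subset of $[n]$, with no condition on the degrees.
Deleting a node hands its children to its parent, or makes them roots if it has no
parent. Insertion is the inverse operation. The edit distance $\ted$ is the least
number of deletions, insertions and relabelings that turn one forest into the
other. We write $F|S$ for the result of deleting all nodes outside $S$. Deletions
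preserve the ancestor relation among the remaining nodes.

Let $F,F'$ have node sets $V,V'$. Let $Y\subseteq V\cap V'$ be a largest set on
which their ancestor relations coincide, and put
$\delta(F,F')=|V\cup V'|-|Y|$. The nodes that an edit sequence leaves untouched
form a set on which the two relations coincide. Conversely, we can delete
$V\setminus Y$ and then insert $V'\setminus Y$. Therefore
\[
\tfrac12\,\delta(F,F')\le\max\{|V\setminus Y|,|V'\setminus Y|\}\le\ted(F,F')
\le|V\setminus Y|+|V'\setminus Y|\le2\,\delta(F,F'),
\]
and it suffices to embed $\delta$.

For $S\subseteq[n]$, let $\Ch(F,S)$ be the set of pairs $(c,A)$ in which
$c\in V\cap S$ and $A$ is the set of children of $c$ in $F|S$. Let
$J=\lceil\log_2n\rceil$, and let $S_j$ contain each label independently with
probability $2^{-j}$. Our $\ell_1$ distance is
\[
\rho(F,F')=\sum_{j=0}^J2^j\,\E\bigl|\Ch(F,S_j)\sd\Ch(F',S_j)\bigr| .
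\]

Say that $c$ \emph{loses} $b$ if $b$ is a proper descendant of $c$ in $F$ but not
in $F'$. Let $h(c,b)$ be the number of edges between them in $F$. We use the
weights of Section~\ref{sec:CK}, but cap the total at each node:
\[
w(c)=\sum_{b\,:\,c\text{ loses }b}\frac1{h(c,b)},\qquad
W=\sum_{c\in V}\min\{1,w(c)\}.
\]

\begin{lemma}\label{lem:W}
$W\le32\,\rho(F,F')$.
\end{lemma}

\begin{proof}
Let $q_j(c)$ be the probability, given $c\in S_j$, that $c$ loses one of its
children in $F|S_j$. In that event the pair of $c$ in $\Ch(F,S_j)$ is absent from
$\Ch(F',S_j)$. Hence $\rho(F,F')\ge\sum_c\sum_{j=1}^Jq_j(c)$.

Fix $c$ and $j\ge1$. Let $m_j$ be the number of nodes $b$ that $c$ loses with
$h(c,b)\le2^j$, and choose a set $A$ of $\min\{m_j,2^j\}$ of them. For $b\in A$,
consider the event that $S_j$ contains $b$, no other node of $A$, and no node
strictly between $c$ and $b$. In this event $b$ is a child of $c$ in $F|S_j$. These
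events are disjoint, and each has probability at least
$2^{-j}(1-2^{-j})^{2\cdot2^j}\ge2^{-j}/16$. So
$q_j(c)\ge\min\{1,m_j/2^j\}/16$.

For each lost node $b$ there is a $j\in[J]$ with $h(c,b)\le2^j\le2h(c,b)$. Thus
$\sum_jm_j/2^j\ge w(c)/2$. It follows that
$\sum_jq_j(c)\ge\min\{1,w(c)\}/32$.
\end{proof}

The next lemma adapts to forests a counting argument used for the distance of a
sequence to monotonicity~\cite{EKKRV00,ACCL07}. The extra step is the treatment of
the nodes whose weight has been capped.

\begin{lemma}\label{lem:cover}
There is a set $Z$ with $|Z|\le9W$ such that $a\in Z$ or $b\in Z$ whenever $a$
loses $b$.
\end{lemma}

\begin{proof}
Call $c$ \emph{heavy} if $w(c)\ge1/3$, and \emph{light} otherwise. Let $Z_1$ be the
set of nodes $a$ that start a downward path in $F$ on which at least a third of the
nodes are heavy. The path may consist of $a$ alone. Let $Z_2$ be the set of nodes
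$b$ with
\[
\sum_{\text{light }c\text{ losing }b}\frac1{h(c,b)}\ge\frac13 .
\]
We take $Z=Z_1\cup Z_2$.

Summing over $b$ gives $|Z_2|\le3\sum_{c\text{ light}}w(c)$. To bound $|Z_1|$, scan
its nodes in order of increasing depth. Whenever the current node $a$ is not on a
previously chosen path, choose a path that witnesses $a\in Z_1$. An earlier path
could enter the subtree of $a$ only through $a$, so the chosen paths are disjoint.
They cover $Z_1$. Hence $|Z_1|$ is at most three times the number of heavy nodes,
and so $|Z_1|\le9\sum_{c\text{ heavy}}\min\{1,w(c)\}$. Together these bounds give
$|Z|\le9W$.

Suppose that $a$ loses $b$ and $a\notin Z_1$. Then $a$ is light. Let $h=h(a,b)$,
and let $P$ be the $h$ nodes of the path from $a$ to the parent of $b$. Fewer than
$h/3$ nodes of $P$ are heavy. Also, $a$ loses fewer than $h/3$ nodes of $P$, since
each of them adds at least $1/h$ to $w(a)$. So more than $h/3$ nodes $c\in P$ are
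light and are not lost by $a$. Each such $c$ is either $a$ itself or a descendant
of $a$ in $F'$. It must lose $b$, for otherwise $b$ would be a descendant of $a$ in
$F'$. Since $h(c,b)\le h$, we conclude that $b\in Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ted}]
Consider the deletion of one node $y$. If $y\notin S_j$, the set $\Ch(F,S_j)$ does
not change. If $y\in S_j$, which has probability $2^{-j}$, the pair of $y$
disappears and at most one other pair, that of its parent in $F|S_j$, is replaced.
So one deletion moves a forest by at most $3(J+1)$ under $\rho$. Reducing both
forests to their common restriction to $Y$ gives
$\rho(F,F')\le6(J+1)\,\delta(F,F')$.

For the other direction, the term $j=0$ gives $|V\sd V'|\le\rho(F,F')$. Let $Z$ be
the set from Lemma~\ref{lem:cover}, and let $Z'$ be the corresponding set with $F$
and $F'$ exchanged. The two ancestor relations coincide on
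$(V\cap V')\setminus(Z\cup Z')$. By Lemma~\ref{lem:W},
\[
\delta(F,F')\le|V\sd V'|+|Z|+|Z'|\le(1+2\cdot9\cdot32)\,\rho(F,F'). \qedhere
\]
\end{proof}

\section{Applications}

Both applications use the encoding of Theorem~\ref{thm:enc}. They hold for rooted
and for unrooted trees of arbitrary degrees.

\subsection{Sketching}

Two parties share random bits and hold one tree each. Each of them sends a short
summary to a referee, who must estimate the distance between the trees.

\begin{theorem}
For every $\eta\in(0,1/2)$ there is a randomized sketch of
$O(\log n\cdot\log(1/\eta))$ bits, computable in expected time
$O(n\log n\cdot\log(1/\eta))$, with the following property. From the sketches of
$T$ and $T'$ one can compute a number that lies between $d(T,T')$ and
$O(\log n)\cdot d(T,T')$ with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
Let $v$ be the difference of the indicator vectors of $\Enc(T)$ and $\Enc(T')$.
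Then $\|v\|_2^2\ge d(T,T')$ always. By Markov's inequality,
$\|v\|_2^2\le O(\log n)\cdot d(T,T')$ with probability at least $9/10$. The linear
sketch of Alon, Matias and Szegedy~\cite{AMS99} estimates $\|v\|_2^2$ within a
factor $1\pm1/2$, with probability at least $9/10$, from $O(1)$ signed sums of
coordinates. Each sum has $O(\log n)$ bits and is computed in time
$O(1+|\Enc(T)|)$. Twice the estimate is thus in the required range with probability
at least $4/5$. Output the median of $O(\log(1/\eta))$ independent repetitions.
\end{proof}

\subsection{Nearest neighbor search}

\begin{theorem}
Fix $\eps>0$. A collection of $M\ge2$ trees on $[n]$ can be preprocessed in time
$M^{1+\eps}n^{O(1)}$ so that a query takes time $M^{\eps}n^{O(1)}$. For each query
tree, with probability at least $1-1/M$, the answer is a stored tree whose agreement
distance to the query is within a factor $O(\log n)$ of the minimum.
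\end{theorem}

\begin{proof}
Encode all trees with one sample of $\Enc$, as points of the Hamming cube of
dimension $4n^2$. Store them in the data structure of Indyk and
Motwani~\cite{IM98}. With approximation $O(1/\eps)$ and success probability $9/10$,
it needs preprocessing time $M^{1+\eps/2}n^{O(1)}$ and query time
$M^{\eps/2}n^{O(1)}$.

Let $d^*$ be the distance from the query to the nearest stored tree. With
probability at least $9/10$, the encoded distance of this one pair is
$O(\log n)\cdot d^*$. So with probability at least $4/5$, the data structure
returns a tree at encoded distance $O(\log n)\cdot d^*$.

Build $O(\log M)$ independent copies, and return the candidate with the smallest
encoded distance. This amplification of a non-contracting embedding by a minimum
over copies is as in Andoni and Onak~\cite{AO12}. With probability at least $1-1/M$
some copy succeeds. No copy ever underestimates a distance, so the returned tree is
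then at agreement distance $O(\log n)\cdot d^*$ from the query.
\end{proof}

\end{document}
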